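\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\rh}{\hat r}
\newcommand{\ri}{\hat r_{\mathrm{ind}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eu}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Size-Ramsey numbers and average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Erd\H{o}s asked whether the size-Ramsey number of a graph with $n$ vertices and $sn$ edges must exceed its number of edges by a factor which is superlinear in~$s$. A random colouring shows that this factor is exponential in~$s$ once $s\ge(1+\varepsilon)\log n$. We prove that, for two colours, it is exponential already when $s\ge C\log\log n$. This rate of growth is best possible up to the constant in the exponent. For induced size-Ramsey numbers we need no condition on~$n$, and we show that the smallest possible factor is $2^s$ up to a polynomial in~$s$.
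\end{abstract}

\noindent
{\footnotesize keywords: size-Ramsey numbers; induced Ramsey numbers; average degree; random colourings}

\section{Introduction}\label{intro}

The \emph{size-Ramsey number} $\rh(F)$ of a graph $F$ is the least number of edges in a graph~$G$ all of whose red/blue edge colourings contain a monochromatic copy of~$F$. It was introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. If the copy also has to be an induced subgraph of~$G$, we obtain the \emph{induced size-Ramsey number} $\ri(F)$. Clearly $e(F)\le\rh(F)\le\ri(F)$. For sparse graphs the first inequality can give the right order of magnitude, as Beck~\cite{Beck83} showed for paths.

Erd\H{o}s~\cite{Er82} (see also~\cite{Bloom}) asked how quickly $\rh(F)/e(F)$ has to grow with the average degree of~$F$. Is there a function $f$ with $f(s)/s\to\infty$ such that, for large $s$, every graph $F$ with $n$ vertices and at least $sn$ edges satisfies $\rh(F)>f(s)e(F)$?

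Complete bipartite graphs show that such a function can be at most exponential. Indeed, a counting argument from~\cite{EFRS}, which we recall in Section~\ref{sec:induced}, gives
\begin{equation}\label{eq:upper}
\rh(K_{k,t})\le \ri(K_{k,t})\le 8k2^k\, e(K_{k,t}),
\end{equation}
and for $t\ge k^2$ the ratio of edges to vertices in $K_{k,t}$ lies between $k-1$ and~$k$. Exponential lower bounds are known for particular graphs, for instance complete bipartite graphs~\cite{CFW,ER,Pik} and blow-ups of paths~\cite{HS}. For an arbitrary $F$ with $sn$ edges, colouring $G$ uniformly at random shows that $\rh(F)\ge 2^{s-2}$. This gives an exponential factor if $s\ge(1+\varepsilon)\log n$, but gives nothing if $s\le\log n$. (All logarithms are to base~$2$.) Our main result replaces $\log n$ by $\log\log n$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following holds. If $F$ is a graph with $n\ge4$ vertices and $sn$ edges, where $s\ge C\log\log n$, then
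$$\rh(F)\ge 2^{cs}e(F).$$
\end{theorem}

By~(\ref{eq:upper}), this is best possible apart from the value of~$c$. Note that Theorem~\ref{main} does not answer the question of Erd\H{o}s in full, since it does not cover the case when $s$ is fixed and $n$ is arbitrarily large. For induced copies we can remove this restriction, and we also obtain the correct base of the exponential.

\begin{theorem}\label{induced}
Every graph $F$ with $n$ vertices and $sn$ edges, where $s\ge1$, satisfies
$$\ri(F)\ge \frac{2^s}{100s}\,e(F).$$
\end{theorem}

Again by~(\ref{eq:upper}), this is best possible up to a factor of order~$s^2$.

The proof of Theorem~\ref{main} combines uniformly random colourings with two other kinds of colouring, both of which have been used before. Colouring edges according to the degrees of their endvertices goes back at least to the work of Beck~\cite{Beck90} on trees. Vertices of large degree are also treated separately in~\cite{CFW,RS,Tik}. Blow-ups of random colourings were used by Graham, R\"odl and Ruci\'nski~\cite{GRR} to find sparse graphs with large Ramsey numbers. In their setting the graph $F$ can be chosen to suit the colouring, whereas ours is given. Our main contribution is to show that if $G$ has few edges, then a copy of $F$ in $G$ has to be so well spread over the classes of a suitable blow-up that such colourings still work.

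Section~\ref{sec:overview} outlines the proof of Theorem~\ref{main} and states a version for bipartite graphs (Lemma~\ref{bip}). Some simple tools are collected in Section~\ref{sec:tools}. We prove Lemma~\ref{bip} in Sections~\ref{sec:large} and~\ref{sec:small}, and deduce Theorem~\ref{main} in Section~\ref{sec:deduce}. Section~\ref{sec:induced} contains the proof of Theorem~\ref{induced}.

\section{Overview of the proof of Theorem~\ref{main} and statement of the main lemma}\label{sec:overview}

\subsection{Overview of the proof}
After passing to a subgraph, we may assume that $F$ is bipartite and that all vertices in its larger class $B$ have the same degree~$d$. Let $G$ be a graph with at most $K|B|$ edges, where $K$ is a small power of~$2^d$. In any copy of $F$ in~$G$, most vertices of $B$ are then mapped to vertices of degree at most~$K^2$. The colouring we choose for $G$ depends on the structure of~$F$.

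Suppose first that $F$ has vertices of very large degree. If many edges of $F$ only meet vertices of much smaller degree, a colouring by degrees suffices. Otherwise almost all edges of $F$ meet a very small set of vertices. In this case we give each low degree vertex of $G$ one of a few labels, and colour at random in such a way that vertices with the same label behave identically. This cuts down the number of essentially different embeddings. We can then apply a union bound to a random sample of the vertices in~$B$.

Suppose next that all degrees in $F$ are bounded by a power of~$K$. If $F$ has few disjoint small dense subgraphs, a uniformly random colouring works. If it has many, this colouring may fail: these subgraphs could be pairwise non-isomorphic, and then each of them only has to appear once in~$G$. So we label the vertices of $G$ and let the colour of an edge be a random function of the two labels. Most of the small dense subgraphs can then only appear in one colour on a set with many repeated labels, and there are too few such sets to accommodate them.

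\subsection{Statement of the main lemma}
An \emph{$(m,d)$-graph} is a bipartite graph without isolated vertices whose vertex classes $A$ and $B$ satisfy $|A|\le|B|=m$, and in which every vertex of $B$ has degree~$d$.

\begin{lemma}\label{bip}
There is an integer $d_0$ such that the following holds for all $d\ge d_0$. Let $K:=\lfloor 2^{d/1000}\rfloor$ and let $F$ be an $(m,d)$-graph with $m\le 2^K$. Then $\rh(F)>Km$.
\end{lemma}

\section{Notation and tools}\label{sec:tools}

We write $d_G(x)$ for the degree of a vertex $x$ in a graph~$G$. Given $U\subseteq V(G)$, let $e(U)$ be the number of edges of $G[U]$ and let $\vol(U):=\sum_{x\in U}d_G(x)$. We call $U$ \emph{connected} if $G[U]$ is connected. The base of the natural logarithm is denoted by~$\eu$. We will use the following standard estimate.

\begin{proposition}\label{connected}
Let $G$ be a graph on $N$ vertices and let $w\ge t\ge1$. Then $G$ has at most $N(\eu w/t)^t$ connected sets $U$ with $|U|=t$ and $\vol(U)\le w$. In particular, if $G$ has maximum degree at most $\Lambda\ge1$, then it has at most $N(\eu\Lambda)^t$ connected sets of size~$t$.
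\end{proposition}
\begin{proof}
Fix an ordering of $V(G)$ and explore $U$ by breadth-first search from its first vertex. When a vertex is processed, go through all its neighbours in $G$ in order. Write down a~$1$ if the neighbour is a new vertex of~$U$ and a~$0$ otherwise. This produces a string of length $\vol(U)$ with $t-1$ ones, which we pad with zeros to length $\lfloor w\rfloor$. The first vertex and the string determine~$U$, and there are $\binom{\lfloor w\rfloor}{t-1}\le(\eu w/t)^t$ such strings.
\end{proof}

From now until the end of Section~\ref{sec:small}, let $d$, $K$ and $F$ be as in Lemma~\ref{bip}, with $d$ sufficiently large. Let $\Delta$ be the maximum degree of~$F$. Let $G$ be a graph with at most $Km$ edges. Our task is to colour $G$ without creating a monochromatic copy of~$F$. We may assume that $G$ has no isolated vertices, so that $N:=|V(G)|$ satisfies
\begin{equation}\label{eq:N}
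N\le 2Km\le 2^{2K}.
\end{equation}
For every $x>0$, at most $2Km/x$ vertices of $G$ have degree greater than~$x$.

Given an embedding $\phi$ of $F$ into~$G$, we call an edge $ab$ of $F$ with $a\in A$ and $b\in B$ \emph{tame} if
$$d_G(\phi(a))\le Kd_F(a)\qquad\text{and}\qquad d_G(\phi(b))\le K^2.$$

\begin{proposition}\label{tame}
For every embedding $\phi$, all but at most $3m$ edges of $F$ are tame.
\end{proposition}
\begin{proof}
The vertices $a$ which violate the first inequality meet at most $\sum_{a}d_G(\phi(a))/K\le 2m$ edges of~$F$. At most $2m/K$ vertices $b$ violate the second one, and they meet at most $2dm/K\le m$ edges.
\end{proof}

\section{Proof of Lemma~\ref{bip} for graphs of large maximum degree}\label{sec:large}

In this section we assume that $\Delta>K^7$. Then the maximum degree is attained in~$A$, and so $\Delta\le m$. Let
$$A':=\{a\in A: d_F(a)\ge\Delta/K\}.$$

Suppose first that more than $3m$ edges of $F$ avoid~$A'$. Colour an edge of $G$ blue if it has an endvertex of degree at least~$\Delta$, and red otherwise. Every copy of $F$ contains a blue edge. By Proposition~\ref{tame} it also contains the image of a tame edge which avoids~$A'$. Both endvertices of this image have degree less than~$\Delta$, so it is red. Thus no copy of $F$ is monochromatic.

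So we may assume that at most $3m$ edges of $F$ avoid~$A'$. Put $k:=\lceil K^4m/\Delta\rceil$. Since $\Delta\le m$ we have $k\le 2K^4m/\Delta$. Moreover, $|A'|\le dmK/\Delta\le K^2m/\Delta$, and so~(\ref{eq:N}) gives
\begin{equation}\label{eq:A}
N^{|A'|}\le 2^{2K^3m/\Delta}\le 2^k.
\end{equation}

\subsection{The colouring}
Define disjoint sets
$$L:=\{x\in V(G): d_G(x)\le K^2\},\qquad M:=\{y\in V(G): \Delta/K\le d_G(y)\le K\Delta\}.$$
We first find a labelling $\psi:L\to[K^6]$ such that
\begin{equation}\label{eq:spread}
|\{x\in L: xy\in E(G),\ \psi(x)=j\}|\le 2\Delta/K^5\qquad\text{for all } y\in M,\ j\in[K^6].
\end{equation}
To do so, choose the labels independently and uniformly at random. The left hand side of~(\ref{eq:spread}) is dominated by a binomial random variable with mean $\Delta/K^5>K^2$. By the Chernoff bound and~(\ref{eq:N}), the probability that~(\ref{eq:spread}) fails is at most $NK^6\eu^{-K^2/3}<1$. So we can fix $\psi$ as required.

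Next consider a red/blue colouring $\chi$ of the set $[K^6]\times V(G)$. Given a sequence $\mathbf b=(b_1,\dots,b_k)\in B^k$, a \emph{slot} is a pair $(i,a)$ with $i\in[k]$ and $ab_i\in E(F)$. There are exactly $kd$ slots. A \emph{certificate} for $\mathbf b$ consists of
\begin{itemize}
\item a map $f:A'\to V(G)$,
\item labels $j_1,\dots,j_k\in[K^6]$, and
\item a set $S\subseteq[k]\times A'$ of at least $0.9kd$ slots,
\end{itemize}
such that the pairs $(j_i,f(a))$ with $(i,a)\in S$ are distinct and all have the same colour under~$\chi$.

The binary entropy of $0.1$ is less than $0.47$, so there are at most $2^{0.47kd}$ choices for~$S$. Hence if $\chi$ is chosen uniformly at random, then by~(\ref{eq:A}) the probability that a given $\mathbf b$ has a certificate is at most
$$2^k\cdot K^{6k}\cdot 2^{0.47kd}\cdot 2^{1-0.9kd}<1/2 .$$
Here we used that $K^6\le 2^{0.006d}$. So we can fix $\chi$ such that fewer than half of the sequences in $B^k$ have a certificate.

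We give each edge $xy$ of $G$ with $x\in L$ and $y\in M$ the colour $\chi(\psi(x),y)$. All other edges are coloured arbitrarily.

\subsection{There is no monochromatic copy}
Suppose that $\phi$ embeds $F$ into one of the colour classes. Call an edge of $F$ \emph{good} if it is tame and meets~$A'$. All but at most $6m$ edges are good. If $ab$ is good, then $\phi(a)\in M$ and $\phi(b)\in L$.

Choose $\mathbf b\in B^k$ uniformly at random. Call a slot $(i,a)$ \emph{spoilt} if one of the following holds:
\begin{enumerate}
\item[(i)] $ab_i$ is not good;
\item[(ii)] $ab_i$ is good, and there is an $i'\ne i$ such that $ab_{i'}$ is a good edge and $\psi(\phi(b_{i'}))=\psi(\phi(b_i))$.
\end{enumerate}
The expected number of slots satisfying~(i) is at most~$6k$. Now condition on $b_i$ and fix a good edge $ab_i$. By~(\ref{eq:spread}) applied to $y=\phi(a)$, the probability of~(ii) is at most
$$k\cdot\frac{2\Delta}{K^5m}\le\frac4K .$$
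So the expected number of spoilt slots is at most $6k+4kd/K\le7k$. By Markov's inequality, with probability at least $1-70/d>1/2$ there are at most $0.1kd$ of them.

Whenever this happens, $\mathbf b$ has a certificate. Indeed, let $f$ be the restriction of $\phi$ to~$A'$, let $j_i:=\psi(\phi(b_i))$ if $\phi(b_i)\in L$ and $j_i:=1$ otherwise, and let $S$ be the set of slots which are not spoilt. The pairs $(j_i,f(a))$ with $(i,a)\in S$ are distinct because $\phi$ is injective and~(ii) fails. They have the same colour because $\chi(j_i,f(a))$ is the colour of the edge $\phi(a)\phi(b_i)$. Thus more than half of all sequences have a certificate, contrary to the choice of~$\chi$. This proves Lemma~\ref{bip} when $\Delta>K^7$.

\section{Proof of Lemma~\ref{bip} for graphs of small maximum degree}\label{sec:small}

We now assume that $\Delta\le K^7$. Let $G_0$ be the subgraph of $G$ induced by the vertices of degree at most~$K^{10}$. Then
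\begin{equation}\label{eq:outside}
|V(G)\setminus V(G_0)|\le 2m/K^9.
\end{equation}
The edges of $G$ outside $G_0$ are coloured arbitrarily.

A \emph{piece} is a connected subgraph of $F$ which has at most $K$ vertices and minimum degree at least~$d/3$. Let $P_1,\dots,P_h$ be a maximal collection of vertex-disjoint pieces. We distinguish two cases according to the size of~$h$.

\subsection{Few pieces}
Suppose that $h<m/K^8$. Call $U\subseteq V(F)$ a \emph{large core} if $|U|>K$ and $F[U]$ is connected with minimum degree at least~$d/3$.

\medskip
\noindent\textbf{Claim.} \emph{Every embedding of $F$ into $G$ maps some large core into $V(G_0)$.}
\medskip

To see this, delete from $F$ the vertices of $P_1,\dots,P_h$ and all vertices which are mapped outside~$G_0$. The former meet at most $hK\Delta\le m$ edges. By~(\ref{eq:outside}), the latter meet at most $2m\Delta/K^9\le m$ edges. What remains has at most $2m$ vertices and at least $(d-2)m$ edges. So it has a connected induced subgraph of minimum degree at least $(d-2)/2\ge d/3$. By the maximality of our collection, this subgraph has more than $K$ vertices. This proves the claim.

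Now colour the edges of $G_0$ independently and uniformly at random. By Proposition~\ref{connected}, there are at most $2m(\eu K^7)^t$ large cores $U$ of size~$t$. Since $F[U]$ is connected, it has at most $NK^{10t}$ embeddings into~$G_0$. Each of these is monochromatic with probability at most $2^{1-dt/6}$. So the probability that some large core has a monochromatic embedding into $G_0$ is at most
$$4mN\sum_{t>K}\left(\eu K^{17}2^{-d/6}\right)^t\le 2^{3K+2}\sum_{t>K}2^{-4t}<1,$$
where we used~(\ref{eq:N}) and $m\le2^K$. Together with the claim, this gives a colouring with no monochromatic copy of~$F$.

\subsection{Many pieces}
Suppose that $h\ge m/K^8$. We give each vertex $x$ of $G_0$ a label $\psi(x)=(\psi_1(x),\psi_2(x))$, as follows.

Each vertex of $G_0$ has at most $K^{20}$ other vertices within distance two in~$G_0$. So we can greedily choose $\psi_1:V(G_0)\to[K^{21}]$ to be injective on every closed neighbourhood in~$G_0$.

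Choose $\psi_2:V(G_0)\to[K^{31}]$ uniformly at random. Call a connected set $U\subseteq V(G_0)$ \emph{poor} if $|U|\le K$ and $\psi_2$ takes fewer than $|U|/2$ values on~$U$. Note that poor sets have at least three vertices. If $|U|=t\le K$ and we reveal the values on $U$ one at a time, then each of them repeats an earlier value with conditional probability at most~$K^{-30}$. A poor set has more than $t/2$ repetitions, so $U$ is poor with probability at most $2^tK^{-15t}$. By Proposition~\ref{connected}, the expected number of poor sets is at most
$$N\sum_{t\ge3}\left(2\eu K^{-5}\right)^t\le 2Km\cdot 2K^{-12}\le h/4.$$
Fix $\psi_2$ such that there are at most $h/4$ poor sets.

Let $\Omega:=[K^{21}]\times[K^{31}]$ be the set of labels, and let $\chi$ be a uniformly random red/blue colouring of the edges of the complete graph on~$\Omega$. Call a piece $P$ with $t$ vertices \emph{dangerous} if there is a map $g:V(P)\to\Omega$ such that
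\begin{enumerate}
\item[(a)] $g$ is injective on every closed neighbourhood in $P$;
\item[(b)] $g$ takes at least $t/2$ values;
\item[(c)] the pairs $g(u)g(v)$ with $uv\in E(P)$ all have the same colour under $\chi$.
\end{enumerate}
If $g$ satisfies (a) and~(b), then the pairs in~(c) form a graph with at least $t/2$ vertices and minimum degree at least~$d/3$. So there are at least $dt/12$ distinct such pairs. Thus $P$ is dangerous with probability at most
$$K^{52t}\cdot 2^{1-dt/12}\le 1/4,$$
since $K^{52}\le2^{0.052d}$. Fix $\chi$ such that at most $h/4$ of $P_1,\dots,P_h$ are dangerous. We give each edge $xy$ of $G_0$ the colour which $\chi$ assigns to $\psi(x)\psi(y)$.

Suppose that $\phi$ embeds $F$ into one of the colour classes. The sets $\phi(V(P_i))$ are disjoint. So by~(\ref{eq:outside}) at most $2m/K^9\le h/4$ of them are not contained in $V(G_0)$, and at most $h/4$ of them are poor. For each of the remaining pieces, the map $g:=\psi\circ\phi$ satisfies (a), (b) and~(c). Hence at least $h/2$ pieces are dangerous, contrary to the choice of~$\chi$. This completes the proof of Lemma~\ref{bip}.

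\section{Proof of Theorem~\ref{main}}\label{sec:deduce}

Let $c:=1/8000$ and let $C\ge 8000$ be sufficiently large. Since $n\ge4$, we have $s\ge C$. Let $F_0$ be a bipartite subgraph of $F$ with at least $e(F)/2$ edges. For $j\ge1$, let $n_j$ be the order of the largest subgraph of $F_0$ with minimum degree at least~$j$ (and $n_j:=0$ if there is none).

Delete the vertices of $F_0$ one at a time, always choosing a vertex of minimum degree. At most $n_j$ vertices have degree at least $j$ at the time of their deletion, and so $e(F_0)\le\sum_{j\ge1}n_j$. The terms with $j<s/4$ contribute at most $sn/4=e(F)/4$. Therefore
$$\sum_{j\ge s/4}n_j\ge e(F)/4 .$$
As $\sum_{j\ge s/4}j^{-2}<1/4$, there is an integer $d\ge s/4$ with $n_d\ge e(F)/d^2$.

Take a subgraph of $F_0$ with $n_d$ vertices and minimum degree at least~$d$, and let $B$ be its larger vertex class. Keep exactly $d$ edges at each vertex of $B$ and discard any isolated vertices. We obtain an $(m,d)$-graph $F'\subseteq F$ with $e(F)/(2d^2)\le m\le n$. Since $d\ge C/4$ is large, $K:=\lfloor2^{d/1000}\rfloor$ satisfies
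$$\log m\le\log n\le 2^{s/C}\le 2^{d/2000}\le K.$$
So Lemma~\ref{bip} applies to~$F'$, and
$$\rh(F)\ge\rh(F')>Km\ge\frac{K}{2d^2}\,e(F)\ge 2^{d/2000}e(F)\ge 2^{cs}e(F),$$
as required. \qed

\section{Induced size-Ramsey numbers}\label{sec:induced}

\noindent\textbf{Proof of Theorem~\ref{induced}.}
Put $K:=2^s/(100s)$. We may assume that $K>1$, which together with $s\ge1$ implies $s>9$. Let $G$ be a graph with at most $Ke(F)=Ksn$ edges. It has $N\le 2Ksn=2^sn/50$ non-isolated vertices. Call a connected set $U\subseteq V(G)$ \emph{heavy} if
$$e(U)\ge(s-1)|U|+\frac{\vol(U)}{4Ks}.$$
Consider an induced copy of $F$ in~$G$. Those of its components whose vertex sets are not heavy have at most
$$(s-1)n+\frac{2Ksn}{4Ks}=e(F)-\frac n2$$
edges altogether. So its heavy components have at least $n/2$ edges. Colour the edges of $G$ independently and uniformly at random, and let $X$ be the sum of $e(U)$ over all heavy sets $U$ for which $G[U]$ is monochromatic. It suffices to show that $\mathbb E(X)<n/2$.

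Fix $t$ and $j$ such that there is a heavy set $U$ with $|U|=t$ and $e(U)=j$, and put $y:=j-(s-1)t$. Every such set satisfies $t\le\vol(U)\le4Ksy$, and in particular $y>0$. Also $t\ge 2s-1$, because $j\le\binom t2$. We apply Proposition~\ref{connected} to $G$ with its isolated vertices removed, and use that $x\le1.1\cdot2^{x/2}$ for all $x\ge0$. This shows that the expected number of monochromatic heavy sets with these parameters is at most
$$N\left(\frac{4\eu Ksy}{t}\right)^t2^{1-(s-1)t-y}\le 2N\left(\frac{8.8\,\eu}{100}\right)^t2^{-y/2}\le 2N4^{-t}2^{-y/2}.$$
For fixed $t$, the possible values of $y$ are positive and differ by integers. Hence
$$\sum_j j2^{-y/2}\le\sum_{i\ge0}\big((s-1)t+i+1\big)2^{-i/2}\le 3.5(s-1)t+12\le4st.$$
Summing over $t$ and using $t\le2^{t/2}$, we obtain
$$\mathbb E(X)\le 8sN\sum_{t\ge2s-1}t4^{-t}\le 8s\cdot\frac{2^sn}{50}\cdot6\cdot8^{-s}\le s4^{-s}n<\frac n2 .$$
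So some colouring of $G$ has no monochromatic induced copy of~$F$. \qed

\medskip

Finally, we recall the proof of~(\ref{eq:upper}). Colour the complete bipartite graph with classes $Y$ and $Z$, where $|Y|=2k^2$ and $|Z|=2^{k+2}t$. This graph has $8k2^ke(K_{k,t})$ edges. Without loss of generality, at least half of the vertices in $Z$ have at least $k^2$ red neighbours. So the average number of common red neighbours of a $k$-subset of $Y$ is at least
$$\frac{|Z|}{2}\binom{k^2}{k}\binom{2k^2}{k}^{-1}\ge\frac{|Z|}{2^{k+1}}\prod_{i=0}^{k-1}\left(1-\frac{i}{k^2}\right)\ge\frac{|Z|}{2^{k+2}}=t.$$
This gives a red copy of $K_{k,t}$, which is an induced subgraph of the host graph.

\end{document}
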